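\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremcontraction}{Theorem~\ref{thm:contraction}}
\newtheorem*{theoremBGI}{Theorem~\ref{thm:BGI}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\SC}{\mathcal{S}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\Out}{\mathrm{Out}(F_n)}

\begin{document}

\title{Bounded Geodesic Image for Submanifold Projection by Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Submanifold projection, introduced by Sabalka and Savchuk, is a counterpart for $\Out$ of subsurface projection. Their Bounded Geodesic Image theorem for it rests on sphere trees, folding paths and the hyperbolicity of the sphere complex. We give a short proof using only Hatcher normal form and surgery along innermost disks. Hyperbolicity is neither assumed nor used, and the bound obtained is $12$ in every rank. The main step shows that a ball in the sphere complex which misses the star of a nonseparating sphere has uniformly bounded projection to the link of that sphere.
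\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of the mapping class group is read off from the curve complex through the subsurface projections of Masur and Minsky \cite{MM00}. Their Bounded Geodesic Image theorem says that a geodesic can have large projection to a subsurface only if one of its vertices misses that subsurface. For the outer automorphism group $\Out$ of a free group, one substitute for the curve complex is the sphere complex of the doubled handlebody $M_n=\#^n S^2\times S^1$, introduced by Hatcher \cite{Hat95}. Sabalka and Savchuk \cite{SS12} defined projections in this complex and proved the corresponding theorem. The purpose of this paper is to give an elementary proof of their result.

We first fix terminology. Let $n\geq 3$, and let $M_{g,b}$ be $M_g$ with $b$ open balls removed. A \emph{sphere} in $M_{g,b}$ will always be embedded and essential: it does not bound a ball and is not boundary parallel. The \emph{sphere complex} $\SC(M_{g,b})$ has a vertex for each isotopy class of spheres, and a simplex for each set of classes that can be realized disjointly. As in \cite{SS12}, a \emph{submanifold} $Y\subset M_n$ is a component of the complement of a system of disjoint spheres, and $Y$ \emph{exhausts} $M_n$ if it is the only component. Given a nonseparating sphere $S\subset Y$, put $X=Y-S$. The \emph{submanifold projection} $\pi_X(A)\subset\SC(X)$ of a sphere $A\neq S$ is formed by making $A$ meet $S$ minimally and capping off the innermost disks of $A$ with disks of $S$ (see Section~\ref{sec:projection}).

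\begin{theoremBGI}[\textbf{Bounded Geodesic Image}]
Let $Y$ be a submanifold exhausting $M_n$, let $S$ be a nonseparating sphere in $Y$, and let $X=Y-S$. If $\gamma$ is a geodesic segment, ray or line in $\SC(Y)$ and $S$ is not a vertex of $\gamma$, then $\pi_X(\gamma)$ has diameter at most $12$ in $\SC(X)$.
\end{theoremBGI}

This is the main theorem of \cite{SS12}, with an explicit constant and without the hypothesis that $\SC(Y)$ is hyperbolic. When $Y\neq M_n$ we will see that all of $\SC(X)$ has diameter at most $4$. When $Y=M_n$ the complex $\SC(X)$ is large; for $n\geq5$ it contains quasi-flats \cite{Ham23}. In this case the theorem follows in a few lines from the next one, where $d$ is distance in $\SC(M_n)$ and $d_X$ is distance between projections.

\begin{theoremcontraction}[\textbf{Contraction}]
Let $S$ be a nonseparating sphere in $M_n$ and let $X=M_n-S$. If $A$ and $B$ are spheres with $d(A,B)\leq d(A,S)-2$, then $d_X(A,B)\leq 2$.
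\end{theoremcontraction}

The proof in \cite{SS12} follows sphere trees along folding paths in outer space. It depends on the theorems of Handel and Mosher \cite{HM13} that the sphere complex is hyperbolic and that fold paths are quasigeodesics. The closest later work is that of Hamenst\"adt and Hensel \cite[Theorem 5.5]{HH24}, who treat the variant of $\pi_X$ in which the boundary spheres of $X$ are filled with balls. They adapt an argument of Webb \cite{Web13} for curve complexes, and they need both hyperbolicity and the theorem of Hilion and Horbez \cite{HiHo17} that surgery paths are quasigeodesics. A Bounded Geodesic Image theorem for a different projection, to free factors, is due to Bestvina and Feighn \cite{BF14}. Our proof involves no quasigeodesics and no thin triangles. Its only inputs are Laudenbach's theorem that homotopic spheres are isotopic, the standard description of links in the sphere complex, and Hatcher normal form for a pair of spheres.

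To summarize the argument, choose innermost disks $D\subset A$ and $E\subset B$ and a shortest path from $A$ to $B$. Surger the spheres of the path along the circles in which they meet the interior of $D$. This fixes $A$ and does not lengthen the path. If one of the surgeries cut $E$, it would produce a sphere made of a piece of $D$ and a piece of $E$. That sphere would miss $S$, which is impossible so close to $A$. Hence $E$ survives. At the end $D$ and $E$ can interfere only where they both reach $S$, so their caps meet in at most one circle. We record spheres by the way their lifts partition the ends of the universal cover, so that we never have to put more than two spheres in good position at once.

Several ingredients are borrowed. That a whole path can be surgered toward a fixed sphere is the idea behind Hatcher's flow \cite{Hat95} and the combing diagrams of \cite{HiHo17}; Leasure \cite{Lea02} and Webb \cite{Web13} surger geodesics in the curve complex in a similar spirit. The description of spheres by partitions of ends is taken from \cite{GP09,Iez16}, and arguments with corners of partitions are familiar from the theory of cuts \cite{Dun82}. The passage from contraction to bounded geodesic image is standard (see \cite{ACT15}). What we add is the direct proof of Theorem~\ref{thm:contraction}, by surgering along one innermost disk of $A$ while preserving one innermost disk of $B$.

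Section~\ref{sec:complex} fixes notation and disposes of the case $Y\neq M_n$. Section~\ref{sec:normal} restates normal form and surgery in terms of ends, and Section~\ref{sec:projection} does the same for projection. The two theorems are proved in Sections~\ref{sec:contraction} and~\ref{sec:main}. We close with two questions.

\section{The Sphere Complex}\label{sec:complex}

We use the same letter for a sphere and its isotopy class, and measure distances in $1$-skeleta. Write $i(A,B)$ for the least number of circles in which transverse representatives of $A$ and $B$ meet. We call $A$ and $B$ \emph{disjoint} if $i(A,B)=0$, that is, if they are equal or adjacent as vertices.

Two standard facts will be used. First, homotopic spheres are isotopic \cite{Lau73}. Second, if $S\subset M_n$ is nonseparating, then inclusion identifies $\SC(M_n-S)$ with the link of $S$, which is the full subcomplex of $\SC(M_n)$ on the vertices adjacent to $S$. This follows from \cite{Hat95}; a proof is written out in \cite[Proposition 2.9 and the remark after it]{HKRSU24}.

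\begin{proposition}\label{prop:bounded}
If $b\geq4$ and $2g+b\geq 6$, then $\SC(M_{g,b})$ has diameter at most $4$.
\end{proposition}

\begin{proof}
Let $\alpha$ be an arc joining two boundary components, or a pair of disjoint arcs linking three of them. Let $\Sigma_\alpha$ be the frontier of a regular neighborhood of the union of $\alpha$ and these boundary components. It is a $2$-sphere which splits $M_{g,b}$ into $M_{0,j+1}$ and $M_{g,b-j+1}$, with $j=2$ or $3$. Neither piece is $M_{0,1}$ or $M_{0,2}$, so $\Sigma_\alpha$ is essential.

Let $A$ and $B$ be spheres. The complement of $A$ has at most two components, so some arc $\alpha$ joining two boundary components misses $A$. Choose such an arc $\beta$ for $B$, in general position and hence disjoint from $\alpha$. Then $\Sigma_\alpha$ misses $A$ and $\Sigma_\beta$ misses $B$. If $\alpha\cup\beta$ meets four boundary components, then $\Sigma_\alpha$ and $\Sigma_\beta$ are disjoint. If it meets three, both are disjoint from $\Sigma_{\alpha\cup\beta}$. If it meets two, both are disjoint from $\Sigma_\delta$, where $\delta$ is an arc joining two other boundary components.
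\end{proof}

\section{Hatcher Normal Form and Halfspaces}\label{sec:normal}

The statements of this section hold in $M=M_n$ for all $n\geq2$. Let $\Omega$ be the space of ends of the universal cover $\tilde M$. Each lift of a sphere $A$ cuts $\tilde M$ into two open \emph{sides}, and the set of ends in a side is a \emph{halfspace} of $A$. The set $\HS(A)$ of halfspaces of $A$ depends only on the isotopy class of $A$. It consists of the $F_n$-translates of any one halfspace $U$ and of its complement $U^c$. Conversely, a halfspace determines the homotopy class of the lift \cite[Lemma 2.1]{Iez16}, and so determines $A$ up to isotopy.

Every component of $M-A$ has infinite fundamental group, which injects into $F_n$. So every complementary component of the preimage of $A$ in $\tilde M$ accumulates on some end. This has two consequences.
\begin{itemize}
\item[(H1)] Two halfspaces of $A$ satisfy an inclusion, or are disjoint, exactly when the same is true of their sides. In particular, distinct sides have distinct halfspaces, and $F_n$ acts freely on $\HS(A)$.
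\item[(H2)] $\Omega$ is not a disjoint union of three or more halfspaces of $A$. Indeed, their sides would be disjoint, no two would be bounded by the same lift, and so the complementary component just outside one of them would lie in none of them.
\end{itemize}

Two subsets $U,W\subset\Omega$ \emph{cross} if the four \emph{corners} $U\cap W$, $U\cap W^c$, $U^c\cap W$ and $U^c\cap W^c$ are all nonempty. Crossing is unaffected by taking complements. Two lifts cross if their halfspaces do. The next theorem is the main result of \cite{GP09}, where it is deduced from Hatcher normal form \cite[Proposition 1.1]{Hat95}.

\begin{theorem}[\cite{Hat95,GP09}]\label{thm:normal}
For spheres $A$ and $B$ in $M$, the number of lifts of $B$ that cross a given lift $\tilde A$ of $A$ is $i(A,B)$.
\end{theorem}

Thus $A$ and $B$ are disjoint exactly when no halfspace of $B$ crosses a given halfspace of $A$. Also, crossing lifts must intersect, and the circles of $A\cap B$ lift bijectively to $\tilde A$. So if $A$ and $B$ meet minimally, then each lift of $B$ that crosses $\tilde A$ meets it in exactly one circle, and the other lifts miss it.

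\begin{lemma}[Corners]\label{lem:corner}
Suppose that $U$ crosses $W$ and that $Z$ crosses $U\cap W$. If $Z$ does not cross $W$, then $Z$ or $Z^c$ is a proper subset of $W$ and crosses $U$. In particular, $Z$ crosses $U$ or $W$.
\end{lemma}

\begin{proof}
Both $Z$ and $Z^c$ meet $W$. If $Z$ does not cross $W$, then one of them, say $Z$, misses $W^c$, and so is a proper subset of $W$. Since $Z\subset W$ meets $U\cap W$ and its complement, it meets $U$ and $U^c$. So does $Z^c$, which contains $W^c$.
\end{proof}

A halfspace $W\in\HS(B)$ is \emph{innermost for} $U\in\HS(A)$ if $W$ crosses $U$ and no halfspace of $B$ properly contained in $W$ crosses $U$. Being innermost for $U$ is the same as being innermost for $U^c$.

\begin{lemma}[Surgery]\label{lem:surgery}
If $W\in\HS(B)$ is innermost for $U\in\HS(A)$, then $U\cap W$ is a halfspace of a sphere $C$ that is disjoint from $B$ and has $i(A,C)<i(A,B)$. The spheres $C$ so obtained are exactly those that result from surgering $B$ along an innermost disk of $A$, for any representatives of $A$ and $B$ meeting minimally.
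\end{lemma}

\begin{proof}
Let $A$ and $B$ meet minimally, and let $\tilde A$ be the lift that defines $U$. The disks of $\tilde A$ bounded by circles of intersection are cut out by the sides of the lifts of $B$ crossing $\tilde A$. As these lifts are disjoint, one disk contains another exactly when the same is true of the sides. By (H1), the innermost disks of $\tilde A$ therefore correspond to the halfspaces of $B$ that are innermost for $U$.

Let $D\subset A$ be the innermost disk corresponding to $W$, and let $P$ be one of the two disks of $B$ bounded by $\partial D$. Then $D\cup P$ is an embedded $2$-sphere. It has a lift which cuts off the set of ends $U\cap W$ or $U^c\cap W$, according to the choice of $P$. This set is neither empty nor all of $\Omega$, so $D\cup P$ is essential. A small isotopy makes it miss $B$, and meet $A$ only in copies of the circles interior to $P$.
\end{proof}

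\section{Submanifold Projection}\label{sec:projection}

\begin{definition}[The Projection Map \cite{SS12}]
Let $S\subset Y$ be a nonseparating sphere, let $X=Y-S$, and let $A\neq S$ be a sphere in $Y$. If $A$ is disjoint from $S$, set $\pi_X(A)=\{A\}$. Otherwise, choose a representative of $A$ meeting $S$ minimally, an innermost disk $D$ of this representative, and a disk $P\subset S$ bounded by $\partial D$. The result of pushing $D\cup P$ into $X$ is a \emph{cap} of $A$. The \emph{projection} $\pi_X(A)$ is the set of all caps, for all of these choices, that are essential in $X$.
\end{definition}

In \cite{SS12} the disks $D$ are recorded first, and are then capped to obtain vertices of $\SC(X)$. The set above contains every possible outcome.

For the rest of this section and all of the next, $Y=M_n$. By Lemma~\ref{lem:surgery}, the caps of $A$ are the spheres having a halfspace
\[
U\cap V,\qquad\text{where $U\in\HS(A)$, and $V\in\HS(S)$ is innermost for $U$.}
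\]
A cap belongs to $\pi_X(A)$ unless it is isotopic to $S$. The sets $V^c$, $U\cap V$ and $U^c\cap V$ partition $\Omega$, so by (H2) they are not all halfspaces of $S$. Hence $\pi_X(A)$ is nonempty. It follows that
\[
d_X(A,B):=\sup\{\,d_{\SC(X)}(K,L) : K\in\pi_X(A),\ L\in\pi_X(B)\,\}
\]
satisfies the triangle inequality. We will bound $d_X$ by counting circles.

\begin{lemma}\label{lem:onecircle}
If $K$ and $L$ are vertices of $\SC(X)$ with $i(K,L)\leq1$ in $M_n$, then $d_X(K,L)\leq2$.
\end{lemma}

\begin{proof}
We may assume that $i(K,L)=1$. Choose crossing halfspaces $U\in\HS(K)$ and $W\in\HS(L)$. By Theorem~\ref{thm:normal}, both $W$ and $W^c$ are innermost for $U$, and both $U$ and $U^c$ are innermost for $W$. By Lemma~\ref{lem:surgery}, each of the four corners is a halfspace of a sphere disjoint from $K$ and from $L$. These spheres are disjoint from $S$ by Lemma~\ref{lem:corner}. By (H2), one of them is different from $S$, and so is a vertex of $\SC(X)$.
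\end{proof}

Let $V\in\HS(S)$ be innermost for $U\in\HS(A)$. A halfspace $W$ of any sphere is \emph{trapped} by $(U,V)$ if $W\subset V$ and $W$ crosses $U$. One should picture a lift which meets the lift of $A$ in a circle interior to the innermost disk cut off by $V$.

\begin{lemma}\label{lem:trapped}
Let $K$ be the cap of $A$ with halfspace $U\cap V$, where $V\in\HS(S)$ is innermost for $U\in\HS(A)$. Let $B\neq S$ be a sphere with no halfspace trapped by $(U,V)$. Then $i(K,L)\leq1$ for every $L\in\pi_X(B)$.
\end{lemma}

\begin{proof}
By the hypothesis and Lemma~\ref{lem:corner},
\begin{equation}\label{eq:untrapped}
\text{a halfspace of $B$ that crosses $U\cap V$ also crosses $V$.}
\end{equation}
If $B$ is disjoint from $S$, this shows that $L=B$ is disjoint from $K$. Otherwise $L$ is a cap, and each of its lifts has a halfspace $W\cap V'$, where $W\in\HS(B)$ and $V'\in\HS(S)$ is innermost for $W$. These pairs $(W,V')$ may be taken to be the translates of a single pair. We claim that if $W\cap V'$ crosses $U\cap V$, then $V'=V$. By (H1) at most one translate has $V'=V$, so the claim and Theorem~\ref{thm:normal} give the lemma.

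Suppose then that $W\cap V'$ crosses $U\cap V$. As $K$ is disjoint from $S$, the set $U\cap V$ does not cross $V'$, so it crosses $W$ by Lemma~\ref{lem:corner}. By \eqref{eq:untrapped}, $V$ crosses $W$. Now $V$ and $V'$ intersect and do not cross, which leaves two cases.

If $V'$ contains $V$ or $V^c$, then it equals that set, being innermost for $W$. Since $V'$ meets $V$, we get $V'=V$. If instead $V'\subset V$, then $V'$ meets $U$ and $U^c$, because its subset $W\cap V'$ crosses $U\cap V$. The complement of $V'$ contains $V^c$, so it also meets $U$ and $U^c$. Thus $V'$ crosses $U$, and $V'=V$ because $V$ is innermost for $U$.
\end{proof}

\begin{corollary}[Lipschitz]\label{cor:Lipschitz}
If $A,B\neq S$ and $d(A,B)\leq1$, then $d_X(A,B)\leq2$.
\end{corollary}

\begin{proof}
This is clear if both spheres are disjoint from $S$, so suppose that $A$ is not. No halfspace of $B$ crosses a halfspace of $A$, so none is trapped. Apply Lemmas~\ref{lem:trapped} and~\ref{lem:onecircle}.
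\end{proof}

\section{Surgery Along a Path}\label{sec:contraction}

Theorem~\ref{thm:contraction} is proved by surgering away all trapped halfspaces. We will use the following observation. If $V\in\HS(S)$ is innermost for $U$, then
\begin{equation}\label{eq:inside}
\text{a halfspace $Z$ of $S$ that crosses a subset of $V$ does not cross $U$.}
\end{equation}
Indeed, both $Z$ and $Z^c$ meet $V$, and $Z$ does not cross $V$, so one of them is a proper subset of $V$.

\begin{theorem}[Contraction]\label{thm:contraction}
Let $S$ be a nonseparating sphere in $M_n$ and let $X=M_n-S$. If $A$ and $B$ are spheres with $d(A,B)\leq d(A,S)-2$, then $d_X(A,B)\leq 2$.
\end{theorem}

\begin{proof}
Let $k=d(A,B)$. By hypothesis,
\begin{equation}\label{eq:far}
\text{no sphere within distance $k$ of $A$ is disjoint from $S$.}
\end{equation}
Fix caps $K\in\pi_X(A)$ and $L\in\pi_X(B)$. Let $K$ have halfspace $U\cap V$, where $V\in\HS(S)$ is innermost for $U\in\HS(A)$. Consider all sequences of spheres
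\[
A=A_0,\ A_1,\ \dots,\ A_k
\]
in which consecutive terms are disjoint and $L$ is a cap of $A_k$. A geodesic from $A$ to $B$ is one such sequence. Choose one for which $\sum_j i(A,A_j)$ is least. We will show that no term has a halfspace trapped by $(U,V)$. Lemma~\ref{lem:trapped}, applied to $A_k$, then gives $i(K,L)\leq1$, and Lemma~\ref{lem:onecircle} finishes the proof.

Suppose otherwise. The terms have only finitely many trapped halfspaces, by Theorem~\ref{thm:normal}. Let $W$ be minimal under inclusion among all of them, with $W\in\HS(A_j)$. Then $j\geq1$, because $W$ crosses $U$. By minimality, no halfspace of any term is properly contained in $W$ and crosses $U$. In particular $W$ is innermost for $U$, so by Lemma~\ref{lem:surgery} the corners $W\cap U$ and $W\cap U^c$ are halfspaces of two spheres, each having smaller intersection number with $A$ than $A_j$ has. Call them the \emph{children} of $A_j$. A halfspace of a term adjacent to $A_j$ in the sequence does not cross $W$, so by Lemma~\ref{lem:corner} and minimality it crosses neither of these corners. Thus both children are disjoint from $A_{j-1}$, and from $A_{j+1}$ if $j<k$.

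If $j<k$, replacing $A_j$ by either child lowers the sum, a contradiction. So $j=k$. The children are then within distance $k$ of $A$, and by \eqref{eq:far} neither is disjoint from $S$. We reach a contradiction again if $L$ is a cap of one of them.

The cap $L$ of $A_k$ has a halfspace $W\cap V'$ or $W^c\cap V'$, where $V'\in\HS(S)$ is innermost for $W$. Since $V'$ crosses $W\subset V$, it does not cross $U$, by \eqref{eq:inside}. So one of the two sets $U$ and $U^c$, call it $U'$, is contained in $V'$ or is disjoint from $V'$.

\smallskip
\emph{Case I: $U'\subset V'$.} Then $W\cap U'\subset V\cap V'$. By \eqref{eq:inside}, applied to $(U,V)$ and to $(W,V')$, a halfspace of $S$ crossing $W\cap U'$ would cross neither $U'$ nor $W$. Lemma~\ref{lem:corner} rules this out. So the child with halfspace $W\cap U'$ is disjoint from $S$, and this case does not occur.

\smallskip
\emph{Case II: $U'\cap V'=\emptyset$.} Let $C$ be the child with halfspace $W'=W-U'$. The sets $W'$ and $W$ agree inside $V'$. Hence $L$ is a cap of $C$ as soon as $V'$ is innermost for $W'$, which we now check.

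Since $V'$ crosses $W$, it meets $W'$ and its complement, and $(V')^c$ meets $(W')^c\supset W^c$. Also $(V')^c$ meets $W'$, for otherwise $W'=W\cap V'$, and $C$ would be a cap of $A_k$ and so disjoint from $S$. Thus $V'$ crosses $W'$. Finally, suppose that a halfspace $Z\subsetneq V'$ of $S$ crosses $W'$. Then $Z$ meets $W$ and $W^c$, because $W$ and $W'$ agree inside $V'$. So does $Z^c\supset(V')^c$. Then $Z$ crosses $W$, which is impossible as $V'$ is innermost for $W$.
\end{proof}

\section{Bounded Geodesic Image Theorem}\label{sec:main}

\begin{theorem}[Bounded Geodesic Image]\label{thm:BGI}
Let $Y$ be a submanifold exhausting $M_n$, let $S$ be a nonseparating sphere in $Y$, and let $X=Y-S$. If $\gamma$ is a geodesic segment, ray or line in $\SC(Y)$ and $S$ is not a vertex of $\gamma$, then $\pi_X(\gamma)$ has diameter at most $12$ in $\SC(X)$.
\end{theorem}

\begin{proof}
If $Y$ is obtained by cutting $M_n$ along $r\geq1$ spheres, then $X\cong M_{g,b}$ with $g=n-r-1$ and $b=2r+2$. Here $b\geq4$ and $2g+b=2n\geq6$, so Proposition~\ref{prop:bounded} applies.

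Now let $Y=M_n$, and let $A$ and $B$ be vertices of $\gamma$. If $A=B$ then $d_X(A,B)\leq2$ by Corollary~\ref{cor:Lipschitz}. Otherwise, put $p=\max\{d(A,S)-2,0\}$ and $q=\max\{d(B,S)-2,0\}$. The segment of $\gamma$ from $A$ to $B$ has length
\[
d(A,B)\leq d(A,S)+d(S,B)\leq p+4+q.
\]
It is therefore a concatenation of at most six nontrivial pieces: an initial segment of length at most $p$, at most four single edges, and a terminal segment of length at most $q$. The endpoints of each piece are at $d_X$-distance at most $2$, by Theorem~\ref{thm:contraction} for the initial and terminal segments and by Corollary~\ref{cor:Lipschitz} for the edges. Hence $d_X(A,B)\leq12$.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:BGI}, if $A,B\neq S$ and $d_X(A,B)>12$, then every geodesic from $A$ to $B$ in $\SC(Y)$ passes through $S$.
\end{corollary}

\begin{remark}
The argument also applies to the filled projection of \cite{HH24}. Let $Y=M_n$, and let $\bar X\cong M_{n-1}$ be $X$ with its boundary spheres filled by balls. In Corollary~\ref{cor:Lipschitz} and Theorem~\ref{thm:contraction} we in fact showed that $i(K,L)\leq1$ for all $K\in\pi_X(A)$ and $L\in\pi_X(B)$. The ends of the universal cover of $\bar X$ form a subset of $\Omega$, so lifts that cross there also cross in $\tilde M$. If $K$ and $L$ remain essential in $\bar X$, they therefore have intersection number at most $1$ in $\bar X$, and distance at most $2$ in $\SC(\bar X)$ by Lemma~\ref{lem:surgery}. So if the projection of each vertex of $\gamma$ contains a sphere that is essential in $\bar X$, then all such spheres form a set of diameter at most $12$ in $\SC(\bar X)$.
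\end{remark}

\section{Future Directions}

We made no attempt to optimize the constant. Most of it comes from the four edges in the proof of Theorem~\ref{thm:BGI} to which contraction is not applied. What is the best bound for $Y=M_n$?

The surgery in Section~\ref{sec:contraction} preserves an innermost disk, whereas the subfactor projections of Bestvina and Feighn \cite{BF14} are defined by minimal subtrees. Is there a contraction theorem for those projections that can be proved in the same way, without hyperbolicity?

\end{document}
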